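\documentclass[twoside,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\sm}{\setminus}

\title{Edge-preserving maps of curve graphs of infinite-type surfaces that respect one pants decomposition are geometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ and $S'$ be infinite-type surfaces, orientable or not. We prove that an edge-preserving map $\phi:\C(S)\to\C(S')$ between their curve graphs is induced by a homeomorphism as soon as it sends one pants decomposition onto a pants decomposition. We also characterize the edge-preserving maps that are induced by embeddings.
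\end{abstract}

\section{Introduction}

Hern\'andez Hern\'andez, Morales and Valdez \cite{HMV} proved that every isomorphism between curve graphs of orientable infinite-type surfaces comes from a homeomorphism. Their starting point is that isomorphisms carry pants decompositions to pants decompositions. We show that this property, required of a single pants decomposition, is all that matters. A map $\phi:\C(S)\to\C(S')$ between vertex sets is \emph{edge-preserving} if it sends any two distinct disjoint curves to distinct disjoint curves.

\begin{theorem}\label{THM:Main}
Let $S$ and $S'$ be connected infinite-type surfaces with empty boundary, orientable or not, and let $\phi:\C(S)\to\C(S')$ be edge-preserving. If $\phi$ sends some pants decomposition of $S$ onto a pants decomposition of $S'$, then $S$ and $S'$ are homeomorphic and $\phi$ is induced by a homeomorphism.
\end{theorem}

The map is not assumed to be injective, to be surjective, or to send crossing curves to crossing curves. The condition on pants decompositions is clearly necessary, and \S\ref{SEC:Embeddings} shows that it cannot be relaxed by even one curve.

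The same method tells us which maps come from embeddings. Say that a curve of $S'$ is \emph{spanned} by $\phi$ if it belongs to the image of $\phi$, or is a non-peripheral curve of a subsurface filled by finitely many curves of the image.

\begin{theorem}\label{THM:Embedding}
Let $S$, $S'$ be as above, $\phi:\C(S)\to\C(S')$ an edge-preserving map and $P$ any pants decomposition of $S$. Then $\phi$ is induced by an embedding $S\to S'$ if and only if $\phi(P)$ is a maximal clique among the curves spanned by $\phi$. In particular this holds if $\phi(P)$ is a maximal clique of $\C(S')$.
\end{theorem}

The theorem on isomorphisms was obtained independently by Bavard, Dowdall and Rafi \cite{BDR}, and was extended to non-orientable surfaces by Hern\'andez Hern\'andez and Hidber \cite{HH}. We use it as a tool. For orientable finite-type surfaces, Ivanov's theorem \cite{Ivanov} was extended to locally injective maps by Shackleton \cite{Shack}, and to edge-preserving maps by Hern\'andez Hern\'andez \cite{H1,H2} and Irmak \cite{Irmak}, provided the complexity of the target does not exceed that of the source. Their literal analogues fail in infinite type. After examples in \cite{HV}, Aramayona, Leininger and McLeay \cite[Theorem 4]{ALM} showed that every infinite-type curve graph has a non-surjective superinjective self-map, and maps superinjectively to the curve graph of any infinite-genus surface. They also obtained a positive result for maps coming from certain twist-preserving homomorphisms \cite[Theorem 3]{ALM}. In Theorem \ref{THM:Main}, one pants decomposition takes the place of the inequality between complexities.

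The \textbf{main difficulty} lies in non-orientable targets. There the pants decompositions of a subsurface have different sizes, since one curve in a one-holed Klein bottle can be traded for two. Counting curves therefore fails, and $\phi$ may be degenerate on the small subsurfaces where the usual arguments begin. We overcome this by comparing chromatic numbers, using an estimate of Gaster, Greene and Vlamis \cite{GGV}.

\emph{Applications}. Theorem \ref{THM:Main} yields two further rigidity statements.
\begin{enumerate}
\item An edge-preserving map is \emph{superinjective} if it sends crossing curves to crossing curves. The non-surjective examples of \cite{HV,ALM} have to miss a curve from every pants decomposition:
\begin{corollary}\label{COR:Super}
A superinjective map between curve graphs of connected infinite-type surfaces is induced by a homeomorphism if its image contains a pants decomposition.
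\end{corollary}
\item Local injectivity does not imply rigidity in infinite type, but the dual condition does:
\begin{corollary}\label{COR:Links}
Let $\phi$ be a surjective edge-preserving map between curve graphs of connected infinite-type surfaces. If $\phi$ maps the link of each finite clique onto the link of its image, then it is induced by a homeomorphism.
\end{corollary}
\end{enumerate}

\textbf{Reader's guide.} In \S\ref{SEC:Prelim} we fix terminology and list the results that we quote. In \S\ref{SEC:Topological} we study finite pieces of a pants decomposition and settle the case where $S$ is planar. Theorem \ref{THM:Main} is proved in \S\ref{SEC:Proof} by induction on the genus. Theorem \ref{THM:Embedding}, the corollaries and the examples are in \S\ref{SEC:Embeddings}.

\section{Preliminaries}\label{SEC:Prelim}

Surfaces are second countable and have empty boundary. We write $S_{g,n}$ and $N_{g,n}$ for the orientable and non-orientable surfaces of genus $g$ with $n$ punctures. Subsurfaces are identified with their interiors, so holes count as punctures. The \emph{complexity} of an orientable finite-type surface is the number of curves in a pants decomposition.

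A \emph{curve} is the isotopy class of a simple closed curve that does not bound a disc, a once-punctured disc or a M\"obius band. When representatives are needed we take geodesics of a complete hyperbolic metric. Two distinct curves are \emph{disjoint} if they have disjoint representatives, and \emph{cross} otherwise. A \emph{multicurve} is a locally finite family of pairwise disjoint curves. When we cut along a curve, it gives rise to two punctures if it is two-sided and to one if it is one-sided. We call these its \emph{sides}.

\begin{definition}[\sc Curve graph]
The graph $\C(S)$ has the curves of $S$ as vertices, and its edges join disjoint curves. The link $\lk(L)$ of a clique $L$ is the subgraph induced by the curves disjoint from all members of $L$.
\end{definition}

For a multicurve $L$ we have $\lk(L)=\C(S\sm L)$. The curve graph of a disconnected surface is the join of the curve graphs of its components. If $S$ is connected and contains crossing curves, and is either orientable or of infinite type, then any two curves are crossed by a third, so $\C(S)$ is not a join.

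\begin{definition}[\sc Pants decomposition]
A \emph{pants decomposition} is a multicurve whose complementary components are pairs of pants, that is, copies of $S_{0,3}$.
\end{definition}

On an infinite-type surface these are exactly the maximal cliques $P$ such that every curve crosses only finitely many members of $P$; see \cite[\S2]{HMV} and \cite[\S3]{HH}.

\begin{definition}[\sc Dual graph and pieces]
The \emph{dual graph} of a pants decomposition $P$ of $S$ has a vertex for each pair of pants, an edge for each two-sided curve and a half-edge for each one-sided curve. The \emph{piece} $S(F)$ of a finite set $F\subset P$ is the union of the components of $S\sm(P\sm F)$ that contain curves of $F$. We call $F$ \emph{connected} if its piece is connected.
\end{definition}

Thus $\C(S(F))=\lk(P\sm F)$, and every finite set of curves lies in some piece.

\begin{definition}[\sc Klein curve]
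A curve $a\in P$ is a \emph{Klein curve} of $P$ if its piece is $N_{2,1}$. It is then a loop of the dual graph, based at what we call a \emph{Klein vertex}. The remaining boundary curve of that pair of pants, if it belongs to $P$, is the \emph{neck} of $a$.
\end{definition}

\begin{lemma}\label{LEM:Small}
Let $P$ be a pants decomposition of a surface without closed components.
\begin{enumerate}
\item[(a)] The piece of $a\in P$ is $S_{0,4}$, $S_{1,1}$, $N_{1,2}$ or $N_{2,1}$. In the first three cases its curve graph has no edges, and each of its curves is a pants decomposition of it. The surface $N_{1,2}$ has exactly two curves, which are one-sided and meet once. The graph $\C(N_{2,1})$ consists of the isolated vertex $a$ and a line of one-sided curves, and every edge of this line is a pants decomposition of $N_{2,1}$.
\item[(b)] Let $a,b\in P$ be distinct and not Klein curves, and suppose that the curve graph of the piece of $\{a,b\}$ is not bipartite. Then $a$ and $b$ are two-sided. Moreover, either the piece is $S_{0,5}$ or $S_{1,2}$, or $a$ and $b$ form a $2$-cycle in the dual graph.
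\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is well known; see \cite{Sch} for the non-orientable surfaces.

For (b), a disconnected piece gives the join of two graphs without edges, which is bipartite. So the piece is connected. If both curves are one-sided it is $N_{2,1}$, whose curve graph is bipartite. If exactly one is, the piece is $N_{1,3}$. There any two one-sided curves cross. So do any two two-sided curves, because a two-sided curve cuts $N_{1,3}$ into $S_{0,3}$ and $N_{1,2}$. Hence $\C(N_{1,3})$ is bipartite too. So $a$ and $b$ are two-sided. They form a path, a $2$-cycle, or a loop with an edge attached. A path gives $S_{0,5}$. In the last case the loop is not a Klein curve, so the piece is $S_{1,2}$.
\end{proof}

We rely on the following results.
\begin{enumerate}
\item[(R1)] Every isomorphism between curve graphs of connected infinite-type surfaces is induced by a homeomorphism \cite[Theorem 1]{HMV}, \cite{BDR}, \cite[Theorem B]{HH}.
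\item[(R2)] A homeomorphism of a connected surface with at least five ends that fixes every curve is isotopic to the identity. See \cite{Ivanov,Kork,Luo,AK} in finite type, and \cite[Theorem 2]{HMV}, \cite[Theorem A]{HH} in infinite type.
\item[(R3)] Every edge-preserving self-map of $\C(S_{0,5})$ is an automorphism \cite[Theorem 1.1]{Irmak}, and $\C(S_{1,2})\cong\C(S_{0,5})$ \cite{Luo}. For $m\geq5$, every isomorphism from $\C(S_{0,m})$ to some $\C(S_{g,n})$ with $n\geq3$ is induced by a homeomorphism \cite{Kork,Luo}.
\item[(R4)] The flag complex of $\C(S_{g,n})$ is connected in complexity at least $2$, and simply connected in complexity at least $3$ \cite{Harer}.
\item[(R5)] The curve graph of an orientable finite-type surface has finite chromatic number \cite{BBF}. The chromatic number of $\C(S_{0,m})$ is $\Theta(m\log m)$ \cite[Theorem 3.1]{GGV}.
\end{enumerate}

The finiteness in (R5) extends to non-orientable finite-type surfaces, because choosing one lift of each curve to the orientation cover defines an edge-preserving map.

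We will often use (R2) in the following form. Let $W$ be connected with at least five ends, and let $f$ and $g$ map $W$ homeomorphically onto complementary components of two finite multicurves in some surface. If $f$ and $g$ agree on all curves of $W$, then they are isotopic. Indeed, their images coincide, being filled by the same curves, and (R2) applies to $g^{-1}f$.

\section{Topological properties}\label{SEC:Topological}

In this section and the next, $S$ is connected and of infinite type, while $S'$ is any surface without closed components, \emph{possibly disconnected}. We fix an edge-preserving map $\phi:\C(S)\to\C(S')$ and write $a'=\phi(a)$ and $F'=\phi(F)$. A pants decomposition $Q$ of $S$ is \emph{admissible} if $Q'$ is a pants decomposition of $S'$. We assume that there is an admissible pants decomposition $P$.

If $Q$ is admissible, then $\phi$ maps $Q$ bijectively onto $Q'$. For every finite $F\subset Q$ it maps $\C(S(F))$ into $\C(S'(F'))$, since these are the links of $Q\sm F$ and $Q'\sm F'$. Lemma \ref{LEM:Small}(a) then gives the following.

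\begin{lemma}\label{LEM:Flip}
Let $Q$ be admissible and let $q\in Q$ be such that $q'$ is not a Klein curve of $Q'$. Then any pants decomposition obtained from $Q$ by replacing $q$ with one other curve is admissible. \qed
\end{lemma}

For connected targets, the next proposition is essentially due to Hern\'andez Hern\'andez \cite{H1,H2}. We need disconnected targets as well, so we deduce it from (R3).

\begin{proposition}\label{PROP:Finite}
Let $Y$ and $Y'$ be orientable finite-type surfaces of the same complexity $n\geq2$, with $Y$ connected. Then every edge-preserving map $\psi:\C(Y)\to\C(Y')$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $n=2$. Then $\C(Y)\cong\C(S_{0,5})$ contains a $5$-cycle, so $\C(Y')$ is not bipartite. Hence $Y'$ has a component of complexity $2$, and (R3) applies.

In general, let $\sigma$ be a clique with $n-r$ vertices. The links of $\sigma$ and $\psi(\sigma)$ are curve graphs of orientable surfaces of complexity $r$. We prove by induction on $r\geq1$ that $\psi:\lk(\sigma)\to\lk(\psi(\sigma))$ is an isomorphism. The case $r=n$ is the proposition.

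Let $r=1$. As $Y$ is connected, there is $b\in\sigma$ such that $Y\sm(\sigma\sm\{b\})$ has a component of complexity $2$. The case $n=2$ shows that $\psi$ is an isomorphism on $\lk(\sigma\sm\{b\})$, hence on $\lk(\sigma)$.

Let $r=2$. The only new case is that $\lk(\sigma)$ is the join of two graphs $A$ and $B$ without edges. By the case $r=1$, $\psi$ is injective on $A$ and on $B$. Also, in $\lk(\psi(\sigma))$ the neighbours of each vertex of $\psi(A)$ are exactly $\psi(B)$, and vice versa. Since $\lk(\psi(\sigma))$ is connected, $\psi$ is an isomorphism onto it.

Let $r\geq3$. By induction, the map between the flag complexes of the two links is an isomorphism on all vertex links, so it is a covering. Both complexes are connected and simply connected, by (R4) and the usual estimate for the connectivity of a join. So the covering is an isomorphism.
\end{proof}

Pieces exhaust both curve graphs, so we obtain:

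\begin{corollary}\label{COR:Orientable}
Let $S$ be orientable. If $P$ is the union of an increasing sequence of finite connected sets $G$ for which $S'(G')$ is orientable, then $\phi$ is an isomorphism. \qed
\end{corollary}

For the rest of this section $S$ is planar, so dual graphs of its pants decompositions are trees. A \emph{chain} is a sequence of curves of a pants decomposition that form an embedded path in the dual tree. The piece of a chain of length $m$ is $S_{0,m+3}$.

\begin{proposition}\label{PROP:Klein}
There is $n$ such that no chain in an admissible pants decomposition $Q$ has $n$ members whose images are Klein curves of $Q'$.
\end{proposition}

\begin{proof}
Suppose that for some $n$ there are such chains. Choose $Q$ and such a chain $F=(q_1,\dots,q_m)$ in $Q$ with $m$ as small as possible. Note that $m\geq n$.

We claim that every $q_i'$ is a Klein curve or a neck of $Q'$. Suppose that $q_i'$ is neither. If $i=1$ or $i=m$, deleting $q_i$ contradicts minimality. Otherwise $q_{i-1}$ and $q_{i+1}$ are boundary curves of the piece of $q_i$, which is a four-holed sphere. Replace $q_i$ by a curve of this piece that bounds a pair of pants with $q_{i-1}$ and $q_{i+1}$. The new pants decomposition is admissible by Lemma \ref{LEM:Flip}, and $F\sm\{q_i\}$ is a chain in it. The piece of $q_i'$ contains no Klein vertex, so all Klein curves of $Q'$ remain Klein curves. This again contradicts minimality, and the claim follows.

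So every edge of $F'$ is incident to a Klein vertex. A Klein vertex meets at most one edge besides its loop, so each component of $S'(F')$ consists of at most four pairs of pants. There are finitely many such surfaces, and $S'(F')$ has at most $m$ components. By (R5), the chromatic number of $\C(S'(F'))$ is at most $Cm$ for a universal constant $C$. Since $\phi$ maps $\C(S_{0,m+3})$ to this graph, the same bound holds for $\C(S_{0,m+3})$. By (R5) again, $m$ is bounded, and hence so is $n$.
\end{proof}

\begin{corollary}\label{COR:Seed}
There is a connected set $G\subset P$ of two curves such that $S'(G')$ is orientable.
\end{corollary}

\begin{proof}
The dual tree of $P$ is infinite and locally finite, so it contains a ray. By Proposition \ref{PROP:Klein}, the ray has three consecutive curves $a,b,c$ whose images are not Klein curves. The pieces of $\{a,b\}$ and $\{b,c\}$ are copies of $S_{0,5}$, so the curve graphs of the pieces of $\{a',b'\}$ and $\{b',c'\}$ are not bipartite. If both pairs were $2$-cycles, then $a',b',c'$ would join the same two pairs of pants, and $S'$ would have a closed component. By Lemma \ref{LEM:Small}(b), one of the two pieces is orientable.
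\end{proof}

\begin{lemma}\label{LEM:Grow}
Let $G\subset P$ be finite and connected, with $|G|\geq2$ and $S'(G')$ orientable. If $k\in P\sm G$ and $G\cup\{k\}$ is connected, then $S'(G'\cup\{k'\})$ is orientable.
\end{lemma}

\begin{proof}
Put $Y=S(G)\cong S_{0,m}$, where $m\geq5$, and $Y'=S'(G')$. By Proposition \ref{PROP:Finite}, $\phi:\C(Y)\to\C(Y')$ is an isomorphism. In particular $Y'$ is connected. The piece of $G\cup\{k\}$ has two punctures $\alpha,\beta$ cut off by $k$, and further punctures $1,\dots,m-1$. If the conclusion fails, one of the following three cases occurs.

\emph{Case 1: $k'$ is one-sided.} Take $b\in G$ sharing a pair of pants with $k$. The piece of $\{k,b\}$ is $S_{0,5}$, and neither $k'$ nor $b'$ is a Klein curve. This contradicts Lemma \ref{LEM:Small}(b).

\emph{Case 2: $S'(G'\cup\{k'\})=Y'\sqcup N_{2,1}$.} Place the punctures on a line in the order $\beta,\alpha,1,\dots,m-1$, with $k$ a round circle. For $j=1,2,3$ let $x_j$ be the round circle around $\alpha,1,\dots,j$. These three curves are pairwise disjoint. Each $x_j$ is disjoint from all curves of some pants decomposition of $Y$, so $x_j'$ is not a curve of $Y'$. Thus $\C(N_{2,1})$ contains a triangle, which is false.

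\emph{Case 3: $k'$ is two-sided and its sides are punctures $q_1,q_2$ of $Y'$.} Since $S'$ has no closed component, $Y'$ has at least three punctures. By (R3), $\phi$ is induced on $Y$ by a homeomorphism $h:Y\to Y'$. As $m-1\geq4$, we may number the punctures so that $h(1),h(2)\notin\{q_1,q_2\}$. Place the punctures on a line in the order $1,\alpha,\beta,2,\dots,m-1$, again with $k$ round. Let $x$, $y$ and $c$ be the round circles around $\{1,\alpha\}$, $\{\beta,2\}$ and $\{1,\alpha,\beta\}$, and let $E\cong S_{0,m-1}$ be the outside of $c$.

The curve $x'$ is disjoint from $h(c)$ and from all curves of $h(E)$, so it is not a curve of $Y'$. At least one of $q_1,q_2$ is a puncture of $h(E)$. If $x'$ crossed $k'$, it would meet $Y'$ in an essential arc ending at that puncture, and this arc would cross $h(c)$ or a curve of $h(E)$. Hence $x'=k'$. Symmetrically $y'=k'$. This is impossible, because $x$ and $y$ are disjoint.
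\end{proof}

Starting from Corollary \ref{COR:Seed}, we add the curves of $P$ one at a time using Lemma \ref{LEM:Grow}. Corollary \ref{COR:Orientable} then gives:

\begin{proposition}\label{PROP:Planar}
If $S$ is planar, then $\phi$ is an isomorphism. \qed
\end{proposition}

\section{Proof of Theorem \ref{THM:Main}}\label{SEC:Proof}

In view of (R1), Theorem \ref{THM:Main} follows from the next statement.

\begin{theorem}\label{THM:Iso}
Let $S$ be a connected infinite-type surface and $S'$ a possibly disconnected surface without closed components. An edge-preserving map $\C(S)\to\C(S')$ that sends some pants decomposition onto a pants decomposition is an isomorphism.
\end{theorem}

Since $\C(S)$ is not a join, the conclusion implies that all components of $S'$ but one are pairs of pants. By (R1), the map is then induced by a homeomorphism onto the remaining component.

Suppose first that $S$ has finite genus. Then $S$ has infinitely many ends, and adding them produces a closed surface $\widehat S$. By a \emph{disc} we now mean a disc in $\widehat S$ whose boundary lies in $S$. Every clopen set of ends is the set of ends in some disc.

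We argue by induction on $\dim H_1(\widehat S;\mathbb Z/2)$. The base case is Proposition \ref{PROP:Planar}. Assume that $S$ is not planar, so that $P$ contains a non-separating curve $t$. Cutting along a non-separating curve lowers the dimension, so the induction hypothesis gives:

\begin{quote}
(I) Let $u$ be a non-separating curve in an admissible pants decomposition. Then $\phi$ is induced on $\lk(u)$ by a homeomorphism from $S\sm u$ onto a component of $S'\sm u'$, and the other components are pairs of pants. Consequently every pants decomposition containing $u$ is admissible.
\end{quote}

\subsection*{Orientable surfaces of finite genus}

Choose a curve $s$ that splits $S\sm t$ into two parts $U$ and $V$, each containing one side of $t$ and at least five ends of $S$. Then $s$ is non-separating in $S$, and it lies in a pants decomposition together with $t$. By (I) we obtain homeomorphisms $h_t$ and $h_s$, defined on $S\sm t$ and $S\sm s$, that induce $\phi$. By (R2) we may assume that they agree on $U$ and on $V$.

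Their images are $h_t(U)\cup s'\cup h_t(V)$ and $h_t(U)\cup t'\cup h_t(V)$. The union of these two open sets is a component of $S'$, and all other components are pairs of pants. An orientation of $S$ gives orientations of the two images that agree on their intersection. So $S'$ is orientable, and $\phi$ is an isomorphism by Corollary \ref{COR:Orientable}.

\subsection*{Non-orientable surfaces of finite genus}

Let $u,v$ be distinct one-sided curves that meet once. A regular neighbourhood $N$ of $u\cup v$ is a two-holed projective plane. Denote its boundary curves by $d_1,d_2$ and its complement by $W$. We picture $u$ and $v$ as lines in $\mathbb{RP}^2$, with one hole in each of the two lunes that they bound. We call the pair $u,v$ \emph{wide} if every component of $W$ contains at least five ends of $S$. In that case $d_1$ and $d_2$ are distinct curves. We need two elementary facts.

\begin{enumerate}
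\item[(F1)] \emph{Orientations of the pairs of pants $N\sm u$ and $N\sm v$ that agree near $d_1$ disagree near $d_2$.} Indeed, a path from $d_1$ to $d_2$ missing $u$ and one missing $v$ together form a loop that crosses $u$ an odd number of times. Such a loop reverses orientation.

\item[(F2)] Let $A$ be a disc containing some, but not all, of the ends of $S$ in the component of $W$ adjacent to $d_1$. Add to $N$ a pair of pants in $W$ bounded by $d_1$, $\partial A$ and a third simple closed curve $e$. The result $M$ is a three-holed projective plane. It contains a third line $w$ through $u\cap v$ such that $d_2$ lies between $v$ and $u$, $e$ lies between $u$ and $w$, and $\partial A$ lies between $w$ and $v$. In the four-holed sphere $M\sm v$, the only curve disjoint from $u$ is $d_1$. Exactly one curve $y$ of $M\sm v$ is disjoint from $w$, and $y\neq d_1$.
\end{enumerate}

\begin{lemma}\label{LEM:Wide}
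Let $u,v$ be a wide pair and $Q$ an admissible pants decomposition containing $u,d_1,d_2$. Suppose that $u'$ is not a Klein curve of $Q'$. Let $h$ be the homeomorphism given by {\rm(I)} on $S\sm u$, and let $p$ be the side of $u$. Then $u'$ is one-sided, its side is $h(p)$, and $v'\neq u'$. Moreover, $\phi$ is induced on $\lk(v)$ by a homeomorphism $g$, defined on $S\sm v$, that agrees with $h$ near $\overline W$.
\end{lemma}

\begin{proof}
By Lemma \ref{LEM:Flip}, replacing $u$ with $v$ in $Q$ gives an admissible pants decomposition. So (I) provides $g$. The maps $g$ and $h$ agree on $d_1$, $d_2$ and all curves of $W$. By (R2) we may isotope $g$ to agree with $h$ near $\overline W$.

The pairs of pants $h(N\sm u)$ and $g(N\sm v)$ miss $Q'\sm\{u'\}$ and lie on the same side of $d_1'$. So they lie in one component $Y'$ of the complement of $Q'\sm\{u'\}$. By (F1), no orientable subsurface contains both of them. Hence $Y'$ is non-orientable. It is therefore the piece of $u'$, and $Y'\cong N_{1,2}$ because $u'$ is not a Klein curve. So $u'$ is one-sided and $Y'\sm u'=h(N\sm u)$, which identifies its side with $h(p)$. If $v'=u'$, then $Y'\sm u'$ would be an orientable subsurface containing both pairs of pants. Hence $v'\neq u'$.
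\end{proof}

We complete the inductive step in five stages.

\medskip\noindent
\emph{Step 1. Some admissible pants decomposition contains a one-sided curve.}

Suppose that $t$ is two-sided. Since $S$ is non-orientable, some one-sided curve meets $t$ once, so $t$ lies in a one-holed Klein bottle. By (I) there is an admissible $Q$ in which this Klein bottle is the piece of $t$. It contains two disjoint one-sided curves, whose images span an edge in the piece of $t'$. By Lemma \ref{LEM:Small}(a), these images form a pants decomposition of that piece. So replacing $t$ with the two one-sided curves preserves admissibility.

From now on, $u$ is a one-sided curve in an admissible pants decomposition, $p$ is its side, and $h:S\sm u\to R\subset S'\sm u'$ is given by (I).

\medskip\noindent
\emph{Step 2. The curve $u'$ has a side in $R$.}

Otherwise $\C(S')$ is the join of $\C(R)$ and the curve graph of the piece of $u'$. The latter has no triangles.

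Choose ten disjoint discs $A_1,\dots,A_5,B_1,\dots,B_5$ that miss $u$, each containing ends of $S$. Choose five disjoint arcs $\gamma_i$, where $\gamma_i$ joins $A_i$ to $B_i$, crosses $u$ once, and has interior disjoint from the discs. Let $y_i$ be the boundary of a regular neighbourhood of $A_i\cup\gamma_i\cup B_i$. The five curves $y_i$ are pairwise disjoint, so at least three of the $y_i'$ lie in $R$.

If we cut along $u$ and fill in $p$, the $\gamma_i$ become arcs that pairwise cross transversally at $p$. Let $X_i\subset S\sm u$ be the four-holed sphere obtained from a regular neighbourhood of $A_i\cup\gamma_i\cup B_i$ by removing $A_i$, $B_i$ and $p$. The curve $y_i$ is disjoint from the boundary curves of $X_i$ and from all curves of $S\sm u$ outside $X_i$. So if $y_i'$ lies in $R$, then $y_i'=h(z_i)$ for a curve $z_i$ of $X_i$. This curve bounds a disc containing exactly two of $p,A_i,B_i$.

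Among three such indices there are $i\neq j$ for which both discs contain $p$, or neither does. In the first case the two discs share $p$, each contains ends that the other does not, and some ends lie in neither. So $z_i$ and $z_j$ cross. In the second case, fill in $p$. Then $z_i$ and $z_j$ become the boundaries of regular neighbourhoods of $A_i\cup\gamma_i\cup B_i$ and $A_j\cup\gamma_j\cup B_j$. These curves cross, since $\gamma_i$ and $\gamma_j$ cross exactly once. So $z_i$ and $z_j$ cross in this case too. This contradicts the disjointness of $y_i'$ and $y_j'$.

\medskip\noindent
\emph{Step 3. We may assume that $S'=S$ and that $\phi$ fixes $u$ and every curve of $\lk(u)$.}

Choose curves $d_1,d_2$ that bound a pair of pants with $p$ and cut off two disjoint subsurfaces $W_1,W_2$, each containing at least five ends of $S$. If $u'$ has two sides in $R$, choose them so that neither $h(W_1)$ nor $h(W_2)$ contains both sides. The union of the pair of pants with $u$ is a copy of $N_{1,2}$. Its other curve $v$ forms a wide pair with $u$.

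Let $Q$ be a pants decomposition containing $u,d_1,d_2$. It is admissible by (I). By Step 2 and our choice, $u'$ does not have two sides in the same pair of pants of $Q'$, so it is not a Klein curve. By Lemma \ref{LEM:Wide}, $u'$ is one-sided with side $h(p)$. After an isotopy, $h$ therefore extends over a M\"obius band around $u$ to a homeomorphism from $S$ onto a component of $S'$. The other components contain no curves. We compose $\phi$ with the inverse of this homeomorphism.

Call a one-sided curve \emph{stable} if $\phi$ fixes it and every curve disjoint from it. We have arranged that there is a stable curve.

\medskip\noindent
\emph{Step 4. Let $u$ be any stable curve and $v$ a one-sided curve. If $u,v$ are disjoint or form a wide pair, then $v$ is stable.}

Suppose that they are disjoint. A pants decomposition containing $u$ and $v$ is fixed by $\phi$, hence admissible. So $v'=v$, and by (I) $\phi$ is induced on $\lk(v)$ by a homeomorphism $g$ of $S\sm v$. It fixes $u$ and all curves of the connected surface $S\sm(u\cup v)$. By (R2), $g$ is isotopic to a homeomorphism supported in a M\"obius band around $u$. Such a homeomorphism is isotopic to the identity \cite{Ep}.

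Suppose that the pair is wide, and apply Lemma \ref{LEM:Wide} with $h$ the identity. Since $v'$ is a curve of $N$ other than $u$, we get $v'=v$. The homeomorphism $g$ of $S\sm v$ is supported in the pair of pants $N\sm v$. So it is isotopic to a product of Dehn twists $T_{d_1}^{a_1}T_{d_2}^{a_2}$.

Take $M$, $w$ and $y$ as in (F2). Then $y'=T_{d_1}^{a_1}(y)$ is a curve of $M\sm v$ other than $d_1$, so it crosses $u$. As $w'$ is disjoint from $y'$, we have $w'\neq u$. On the other hand, $u$ and $w$ are the two curves in the piece of $u$ for a suitable pants decomposition, and $\phi$ fixes every curve of that decomposition. So $w'\in\{u,w\}$, and therefore $w'=w$. Now $y'$ is disjoint from $w$, so $y'=y$. Since $y$ crosses $d_1$, this forces $a_1=0$. Symmetrically $a_2=0$, and $v$ is stable.

\medskip\noindent
\emph{Step 5. The map $\phi$ is the identity.}

Let $u$ be stable and let $v$ be a one-sided curve that meets $u$ once. If the pair is not wide, then $W$ has two components, and we may assume that the one adjacent to $d_1$ contains infinitely many ends of $S$. Apply (F2) with a disc $A$ that contains at least five of these ends and omits at least five. Then $u,w$ and $w,v$ are wide pairs. So in all cases $v$ is stable by Step 4.

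Next let $v$ be any one-sided curve, meeting $u$ in $n\geq2$ points in minimal position. We use a standard surgery, as in \cite{Kuno}. Take an arc of $v$ between two consecutive intersection points, and close it up with each of the two arcs of $u$ having the same endpoints. The mod $2$ homology classes of the two resulting simple closed curves add up to that of $u$, so one of them is one-sided. Up to isotopy it meets $u$ at most once, so it is stable, and it meets $v$ at most $n-1$ times. By induction on $n$, all one-sided curves are stable.

Hence $\phi$ fixes every one-sided curve and every curve with non-orientable complement. In particular it fixes all separating curves. A remaining curve $x$ is non-separating. The separating curves of $S$ that are disjoint from $x$ fill $S\sm x$, as one sees by applying pseudo-Anosov maps of large finite-type subsurfaces of $S\sm x$ to one of them. So $x$ is the only curve disjoint from all of them, and $x'=x$.

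This proves Theorem \ref{THM:Iso} for surfaces of finite genus.

\subsection*{Surfaces of infinite genus}

Choose a spanning tree of the dual graph of $P$. Let $T\subset P$ consist of the curves that are not edges of this tree, including all one-sided curves. If $L\subset T$ is cofinite, then $S\sm L$ is connected, of infinite type and of finite genus. The restriction $\phi:\C(S\sm L)\to\C(S'\sm L')$ sends the pants decomposition $P\sm L$ onto the pants decomposition $P'\sm L'$, so it is an isomorphism. Any finite set of curves of $S$ lies in $\lk(L)$ for some such $L$. Likewise, any finite set of curves of $S'$ lies in some $\lk(L')$. Therefore $\phi$ is an isomorphism. This completes the proof of Theorems \ref{THM:Iso} and \ref{THM:Main}. \qed

\section{Embeddings, applications and examples}\label{SEC:Embeddings}

\begin{proof}[Proof of Theorem \ref{THM:Embedding}]
An embedding that induces $\phi$ cannot fill in a puncture, since two disjoint curves would become isotopic. So it is $\pi_1$-injective. It follows that it preserves crossings, and that every spanned curve lies in the image of $\phi$. Thus $\phi(P)$ is maximal among the spanned curves.

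Conversely, suppose that $M=\phi(P)$ is maximal among them. Each curve in the image crosses only finitely many curves of $M$. So we can exhaust the image by finite sets $X_1\subset X_2\subset\cdots$ such that $X_n$ contains the set $M_n$ of all curves of $M$ that cross a curve of $X_n$. Let $Z_n$ be the open subsurface with geodesic boundary filled by those curves of $X_n$ that cross another curve of $X_n$. It may be disconnected.

The curves of $M\sm M_n$ miss $Z_n$, so by maximality $M_n$ is a pants decomposition of $Z_n$. The boundary curves of $Z_n$ cross no curve of $M$, so those that lie in $Z_{n+1}$ belong to $M_{n+1}$. Hence every pair of pants of $Z_n$ is also one of $Z_{n+1}$. It follows that $\bigcup M_n$ is a pants decomposition of the open subsurface $U=\bigcup Z_n$ of $S'$.

A curve in the image is either a curve of $U$, or crosses no other curve in the image. Let $M_0$ be the set of curves of the second kind. By maximality $M_0\subset M$, so $M=M_0\cup\bigcup M_n$. Let $S''$ be the disjoint union of $U$ and one four-holed sphere for each $m\in M_0$, and identify $m$ with a curve in that sphere. Then $\phi$ defines an edge-preserving map $\C(S)\to\C(S'')$ that sends $P$ onto a pants decomposition. Every component of $S''$ contains curves. By Theorem \ref{THM:Iso}, $S''$ is connected and of infinite type, so $S''=U$. By (R1), $\phi$ is induced by a homeomorphism $S\to U\subset S'$.
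\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:Super}]
A superinjective map is an isomorphism onto an induced subgraph. So the preimage of a pants decomposition contained in the image is a maximal clique, and every curve crosses only finitely many of its members. It is therefore a pants decomposition, and Theorem \ref{THM:Main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:Links}]
Let $P$ be a pants decomposition of the source $S$, and let $y=\phi(x)$ be any curve of the target. Then $y$ crosses only finitely many curves of $\phi(P)$. Suppose that $y$ is disjoint from all of them. Choose a piece $S(F)$ containing $x$, and let $B\subset P\sm F$ be the finite set of curves on its boundary. By hypothesis $y=\phi(z)$ for some $z\in\lk(F\cup B)$. The curve $z$ lies outside $S(F)$, so it is disjoint from $x$. This contradicts $\phi(x)=\phi(z)$. Hence $\phi(P)$ is a pants decomposition, and Theorem \ref{THM:Main} applies.
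\end{proof}

We finish with four examples on the hypotheses of Theorems \ref{THM:Main} and \ref{THM:Embedding}.

\begin{enumerate}
\item \emph{Bijectivity is no substitute for the condition on $P$.} Between the curve graphs of any two connected infinite-type surfaces there is a bijective edge-preserving map that is not an isomorphism. To build it, enumerate both vertex sets and begin by sending two crossing curves to two disjoint curves. Then alternate two steps. Send the first unused curve of $S$ to a curve disjoint from all the finitely many images chosen so far. Give the first unused curve of $S'$ a preimage that crosses all the curves of $S$ used so far. Both steps keep the partial map injective and edge-preserving.

\item \emph{The image of $P$ may not miss a single curve.} Let $c$ be a non-separating curve of $S'$, let $S=S'\sm c$, and let $P$ be a pants decomposition of $S$. Modify the inclusion $\C(S)\to\C(S')$ by sending one curve $a\notin P$ to $c$. The resulting map $\phi$ is injective and edge-preserving, and $\phi(P)\cup\{c\}$ is a pants decomposition. But $\phi$ sends the curves that cross $a$ to curves disjoint from $\phi(a)$, so it is not induced by an embedding.

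\item \emph{Edges may not be collapsed.} Fix every curve of a pants decomposition $P$, and send all other curves to one curve of $P$. This is a simplicial self-map of $\C(S)$ that preserves $P$ and is not geometric.

\item \emph{A maximal clique gives only an embedding.} Let $S'$ be the plane minus an infinite closed discrete set. Let $S$ be the complement in $S'$ of a proper ray from a puncture $p$ to infinity. Take a pants decomposition $P$ of $S$ formed by the boundaries of nested discs $D_2\subset D_3\subset\cdots$, where $D_n$ contains $n$ punctures. A curve of $S'$ that crosses no curve of $P$ encloses a puncture other than $p$. So it lies in $D_n$ for large $n$, and therefore belongs to $P$. Thus $P$ is a maximal clique of $\C(S')$. However, the inclusion $\C(S)\to\C(S')$ misses every curve that encloses $p$.
\end{enumerate}

\end{document}
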